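\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lmm}{Lemma}
\newtheorem{prpstn}{Proposition}
\newtheorem{thrm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\He}{He}

\title{An elementary derivation of the density of the skew Brownian motion with drift and two barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Subject class}: Primary 60J35, 60J60; Secondary 60J55, 35K08, 65C05.

\begin{abstract}
Dereudre, Mazzonetto and Roelly expressed the transition density of the skew Brownian motion with constant drift and two semipermeable barriers as an explicit series. We give a short self-contained proof of their theorem, for all values of the parameters. The density is a Gaussian kernel plus one reflected wave per barrier. Cramer's rule gives the two waves, and It\^o's formula verifies the result. No spectral theory, contour integration or inversion of a transform is needed.
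\end{abstract}

\section{Introduction}

\subsection{The context}

The exact simulation in \cite{DMR2} of a Brownian diffusion whose drift has two jumps rests on one theorem, \cite[Theorem~1]{DMR2}. It gives an explicit series for the transition density of the skew Brownian motion (SBM) with skewness parameters $\beta_1,\beta_2$ and constant drift $\mu$. The purpose of this note is to prove that theorem by elementary means.

For one barrier and a drift, see \cite{ABTWW,EM}. For two barriers without drift, an integral formula appears in \cite{GOO}. The case $\beta_1\mu>0$, $\beta_2\mu>0$ was solved in \cite{DMR1} and the general case in \cite{DMR2}; see also \cite{Maz}. A general resolvent method for discontinuous coefficients is developed in \cite{LLP}.

The only earlier proof of the theorem that we know is spread over \cite{DMR1} and \cite{DMR2}. It identifies a self-adjoint generator through Dirichlet forms, writes the semigroup as a contour integral, and computes the Green function. It then deforms the contour to a line $\fa+i\R$ lying to the right of the possible poles, expands the integrand, and evaluates each term as a convolution of Fourier transforms. The exchange of sum and integral is referred to the estimates behind \cite[Proposition~2]{DMR2}. We replace these steps by a $2\times2$ linear system, It\^o's formula, and the inequality $(r+a)^2\ge r^2+a^2$ for $r,a\geq0$. No result of \cite{DMR1,DMR2} is used.

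\subsection{The process: definition and notations}

The barriers are $z_1=0$ and $z_2=z>0$, and $J:=\{0,z\}$. A $(\beta_1,\beta_2)$-SBM with drift $\mu$ is a solution of
\begin{equation}\label{sde}
dX_t=dW_t+\mu\,dt+\beta_1\,dL^0_t+\beta_2\,dL^z_t,\qquad X_0=x,
\end{equation}
where $W$ is a Brownian motion and $L^a$ is the symmetric local time of $X$ at $a$. See \cite{LG} for existence and uniqueness for such equations; our argument applies to any solution.

Besides It\^o's formula, we use the following standard facts about a continuous semimartingale \cite[Chapter~VI, \S1]{RY}. The measure $dL^a_t$ is carried by $\{t:X_t=a\}$ and, with $\sgn0=0$,
\begin{equation}\label{tanaka}
d|X_t-a|=\sgn(X_t-a)\,dX_t+dL^a_t,\qquad \int_0^\infty \mathbf 1_{\{X_t=a\}}\,d\langle X\rangle_t=0 .
\end{equation}
Here $\langle X\rangle_t=t$, so $X$ spends zero time in $J$.

Throughout we write
\[
g(t,r):=\frac{e^{-r^2/(2t)}}{\sqrt{2\pi t}},\qquad p_\mu(t,x,y):=e^{\mu(y-x)-\mu^2t/2}\,g(t,x-y),
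\]
so that $p_\mu$ is the transition density of Brownian motion with drift $\mu$. We also set
\[
\theta_i:=\beta_i\mu,\qquad P(w):=(w+\theta_1)(w+\theta_2),\qquad Q(w):=\beta_1\beta_2(w^2-\mu^2).
\]

\subsection{The method of images}

We add to $g(t,x-y)$ two solutions of the heat equation, $f_1(t,|x|)$ and $f_2(t,|x-z|)$, chosen so that the local times disappear from It\^o's formula. This is a linear system whose coefficients are shifts and polynomials in $D=-\partial_r$. These operators commute, so it suffices to invert the determinant.

The device of inverting $D+\theta$ by an integral of images is old. Bondurant and Fulling \cite{BF} develop it for Robin boundary conditions, and trace the heat kernel formula back to Bryan (1891). Fulling \cite{Ful} extends it to a vertex of a graph, and points out that the inverses attached to two boundaries can be applied alternately. Related image constructions are in \cite{Bob,KPS}. In \cite{BF,Ful} a negative $\theta$ calls for a different construction. The observation used here is that on functions with Gaussian decay one formula serves for every real $\theta$, and the series of multiple reflections converges with no smallness condition. Thus the signs of the $\beta_i\mu$, which are the difficulty addressed in \cite{DMR2}, play no role. The notation for the closed form, and the expansion in Hermite polynomials that leads to it, are those of \cite{DMR1,DMR2}.

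\subsection{Outline of the paper}

Section~\ref{sec:tool} inverts the determinant. Section~\ref{sec:density} states and proves the theorem, and ends with a uniform bound on the terms of the series.

\section{Main tool: shifts of functions with Gaussian decay}\label{sec:tool}

Fix an arbitrary $T>0$. For a function $f$ on $(0,T]\times[0,\infty)$ and $a,N\ge0$, put
\[
Df:=-\partial_rf,\qquad S_af(t,r):=f(t,r+a),\qquad \|f\|_N:=\sup_{t,r}\,t^Ne^{r^2/(4t)}|f(t,r)|.
\]
Since $(r+a)^2\ge r^2+a^2$,
\begin{equation}\label{shift}
\|S_af\|_N\le e^{-a^2/(4T)}\|f\|_N .
\end{equation}
Let $\mathcal H$ be the vector space of smooth solutions of $\partial_tf=\frac12D^2f$ on $(0,T]\times[0,\infty)$ such that, for each $n\geq 0$, the norm $\|D^nf\|_N$ is finite for some $N$. It contains $g$, because $D^ng$ is $t^{-n/2}g$ times a polynomial in $r/\sqrt t$. The operators $D$ and $S_a$ commute and preserve $\mathcal H$. A series or integral of elements of $\mathcal H$ is again in $\mathcal H$ if each of its $r$-derivatives converges absolutely in some norm $\|\cdot\|_N$, since the heat equation then controls the $t$-derivatives too.

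\begin{lmm}\label{lem:inv}
For every $\theta\in\R$ the operator $D+\theta$ is a bijection of $\mathcal H$, and
\begin{equation}\label{inv}
(D+\theta)^{-n-1}f=\int_0^\infty\frac{u^n}{n!}\,e^{-\theta u}S_uf\,du,\qquad n\ge0 .
\end{equation}
\end{lmm}

\begin{proof}
By \eqref{shift} the integral defines an operator $I_n$ on $\mathcal H$, which commutes with $D$ and with the shifts. As $-\partial_u(e^{-\theta u}S_uf)=e^{-\theta u}S_u(D+\theta)f$, integration by parts gives $I_0(D+\theta)=\mathrm{Id}$ and $I_n(D+\theta)=I_{n-1}$ for $n\geq1$.
\end{proof}

Hence $R(D)$ is defined for every real rational function $R$ with real poles, and identities between such functions carry over to the operators. If $R$ is bounded at infinity, it is a linear combination of $1$ and of functions $(w+\theta)^{-n-1}$. Then \eqref{shift} and \eqref{inv} give $\|R(D)f\|_N\le M_R\|f\|_N$ with a finite constant $M_R$.

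\begin{lmm}\label{lem:H}
The series
\begin{equation}\label{H}
H:=\sum_{k=0}^\infty\frac{(-Q(D))^k}{P(D)^{k+1}}\,S_{2kz}\,g
\end{equation}
converges absolutely with all its derivatives. Its sum lies in $\mathcal H$, and $\big(P(D)+Q(D)S_{2z}\big)H=g$.
\end{lmm}

\begin{proof}
Let $H_k$ be the $k$-th term. Then $\|D^nH_k\|_N\le (M_{Q/P})^k\,e^{-k^2z^2/T}\|D^nH_0\|_N$, which for suitable $N$ is summable in $k$, however large $M_{Q/P}$ is. Since $P(D)H_0=g$ and $P(D)H_{k+1}=-Q(D)S_{2z}H_k$, the identity follows by telescoping.
\end{proof}

\section{The transition density of the $(\beta_1,\beta_2)$-SBM with drift}\label{sec:density}

\subsection{The series representation}

For $x\in\R$ and $y\notin J$ let $\sigma_i:=\sgn(y-z_i)$. Define four lengths and four polynomials:
\[
\begin{aligned}
d_1&=|x-y|, & c_1(w)&=P(w),\\
d_2&=|x|+|y|, & c_2(w)&=\beta_1(\sigma_1w-\mu)(w-\sigma_2\theta_2),\\
d_3&=|x-z|+|y-z|, & c_3(w)&=\beta_2(\sigma_2w-\mu)(w+\sigma_1\theta_1),\\
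d_4&=|x-y|+2\big(z-\max(x,y,0)\big)^++2\min(x,y,z)^+,\quad & c_4(w)&=\sigma_1\sigma_2\,Q(w).
\end{aligned}
\]

The remaining notation serves only to write the terms of the series in closed form. Let $\omega_{j,k}:=(d_j+2kz)/\sqrt t$ and $\tau_i:=\theta_i\sqrt t$. Given $\fa\in\R$, define $C_{j,h}$ by $c_j(w)=\sum_{h=0}^2C_{j,2-h}(w-\fa)^h$. Set
\begin{align*}
\mathcal J_q(\omega,\tau)&:=e^{\omega\tau+\tau^2/2}\int_{-\infty}^{-(\omega+\tau)}\zeta^qe^{-\zeta^2/2}\,d\zeta,\\
\mathcal S_{L,n}(\omega,\fa,\tau)&:=\sum_{n'=0}^n\sum_{L'=0}^L\binom n{n'}\binom L{L'}(\omega+\tau)^{n-n'}(\fa+\tau)^{L-L'}\mathcal J_{n'+L'}(\omega,\tau),\\
\mathscr G_{K,m,n}(\omega,\fa,\tau)&:=(-1)^K(K+m)!\sum_{0\le 2\ell\le K+m}\frac{(-1)^\ell\,\mathcal S_{K+m-2\ell,n}(\omega,\fa,\tau)}{2^\ell\,\ell!\,(K+m-2\ell)!}.
\end{align*}
Integration by parts reduces $\mathcal J_q$ to the Gaussian density and tail. Finally let
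\[
\mathscr E^{k}_{K,m}(\omega):=
\begin{cases}
\displaystyle\sum_{n=0}^k\binom{2k-n}{k}\frac{\mathscr G_{K,m,n}(\omega,\fa\sqrt t,\tau_2)-(-1)^n\mathscr G_{K,m,n}(\omega,\fa\sqrt t,\tau_1)}{n!\,(\tau_1-\tau_2)^{2k+1-n}}&\text{if }\theta_1\ne\theta_2,\\[3ex]
\displaystyle\frac{(-1)^{k+1}}{(2k+1)!}\,\mathscr G_{K,m,2k+1}(\omega,\fa\sqrt t,\tau_1)&\text{if }\theta_1=\theta_2 .
\end{cases}
\]

\begin{thrm}[Dereudre, Mazzonetto and Roelly]\label{main}
Let $\beta_1,\beta_2\in[-1,1]$ and $\mu\in\R$, and let $X$ solve \eqref{sde}. For every $t>0$, $X_t$ has the density $y\mapsto p_\mu(t,x,y)\,v(t,x,y)$, where $v$ is the absolutely convergent series
\begin{equation}\label{series}
v(t,x,y)=\sum_{k=0}^\infty(-\beta_1\beta_2)^k\sum_{j=1}^4V_{j,k},\qquad
V_{j,k}:=\frac1{g(t,d_1)}\bigg[\frac{c_j(D)(D^2-\mu^2)^k}{P(D)^{k+1}}\,g\bigg](t,d_j+2kz).
\end{equation}
Moreover, for every $\fa\in\R$,
\begin{equation}\label{closed}
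V_{j,k}=e^{\omega_{1,0}^2/2}\sum_{m=0}^k\sum_{s=0}^{k-m}\sum_{h=0}^2 t^{1-h/2}C_{j,2-h}\binom km\binom{k-m}s(-2\fa\sqrt t)^{k-m-s}(\mu^2t-\fa^2t)^s\,\mathscr E^k_{k+h-s,m}(\omega_{j,k}).
\end{equation}
\end{thrm}

\begin{proof}
\emph{Step 1: the reflected waves.} Fix $y\notin J$ and consider in $\mathcal H$ the system
\begin{equation}\label{system}
\begin{cases}
(D+\theta_1)f_1-\beta_1(D-\mu)S_zf_2=\beta_1(\sigma_1D-\mu)S_{|y|}\,g,\\
\beta_2(D+\mu)S_zf_1+(D+\theta_2)f_2=\beta_2(\sigma_2D-\mu)S_{|y-z|}\,g.
\end{cases}
\end{equation}
Its determinant is $P(D)+Q(D)S_{2z}$. By Lemma~\ref{lem:H} and Cramer's rule, it is solved by
\begin{equation}\label{cramer}
\begin{aligned}
f_1&=\big[\beta_1(\sigma_1D-\mu)(D+\theta_2)S_{|y|}+\beta_1\beta_2(D-\mu)(\sigma_2D-\mu)S_{z+|y-z|}\big]H,\\
f_2&=\big[\beta_2(\sigma_2D-\mu)(D+\theta_1)S_{|y-z|}-\beta_1\beta_2(D+\mu)(\sigma_1D-\mu)S_{z+|y|}\big]H.
\end{aligned}
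\end{equation}
Our candidate for the density is
\[
p(t,x,y):=e^{\mu(y-x)-\mu^2t/2}\,U(t,x),\qquad U(t,x):=g(t,x-y)+f_1(t,|x|)+f_2(t,|x-z|).
\]
Both shifts in the formula for $f_i$ have length at least $|y-z_i|$. Hence $|f_i(t,|x-z_i|)|\le Ct^{-N}e^{-d_{i+1}^2/(4t)}$, with $C$ and $N$ independent of $x$, $y$ and $t\le T$. Also $\mu(y-x)\le|\mu|d_{i+1}\le d_{i+1}^2/(8t)+2\mu^2t$. Therefore
\begin{equation}\label{error}
|p(t,x,y)-p_\mu(t,x,y)|\le C't^{-N}\big(e^{-y^2/(8t)}+e^{-(y-z)^2/(8t)}\big).
\end{equation}

\medskip
\emph{Step 2: a martingale.} Let $0<t<t+\varepsilon\le T$. The process $p(t+\varepsilon-s,X_s,y)$, $0\le s\le t$, is a smooth function of $(s,X_s,|X_s|,|X_s-z|)$, so It\^o's formula applies. Off $J$ the function $U$ solves the heat equation, that is, $\partial_tp=\frac12\partial_x^2p+\mu\partial_xp$. Since $X$ spends zero time in $J$, the $ds$ term vanishes.

By \eqref{sde} and \eqref{tanaka}, $dL^0$ enters $dX$, $d|X|$ and $d|X-z|$ with the coefficients $\beta_1,1,-\beta_1$, and $dL^z$ enters them with $\beta_2,\beta_2,1$. Omitting the exponential factor and the time variable, the total coefficients of $dL^0$ and $dL^z$ are thus
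\begin{gather*}
\beta_1\big[\sigma_1Dg(|y|)-\mu\big(g(|y|)+f_1(0)+f_2(z)\big)\big]-Df_1(0)+\beta_1Df_2(z),\\
\beta_2\big[\sigma_2Dg(|y-z|)-\mu\big(g(|y-z|)+f_1(z)+f_2(0)\big)\big]-\beta_2Df_1(z)-Df_2(0).
\end{gather*}
They vanish by \eqref{system} at $r=0$. The integrand of $dW$ is bounded, because the time variable stays in $[\varepsilon,T]$ and Gaussian decay dominates $e^{-\mu X_s}$. Hence
\begin{equation}\label{mart}
p(t+\varepsilon,x,y)=\mathbb E\big[p(\varepsilon,X_t,y)\big].
\end{equation}

\medskip
\emph{Step 3: $p$ is the density.} Let $\varphi$ be continuous with compact support in $\R\setminus J$. By \eqref{error}, $\int p(\varepsilon,\cdot,y)\varphi(y)\,dy\to\varphi$ uniformly as $\varepsilon\to0$. Integrating \eqref{mart} against $\varphi$ and letting $\varepsilon\to0$ gives $\int p(t,x,y)\varphi(y)\,dy=\mathbb E[\varphi(X_t)]$. So the law of $X_t$ has density $p(t,x,\cdot)$ on $\R\setminus J$. The remaining mass is $\mathbb P(X_t\in J)=1-\int p(t,x,y)\,dy$. It is continuous in $t\in(0,T)$ by \eqref{error} and dominated convergence, and it vanishes for almost every $t$. Thus it vanishes for every $t$.

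\medskip
The density is now known. The last two steps rewrite it in the stated form.

\medskip
\emph{Step 4: proof of \eqref{series}.} We have
\[
f_1=\big[c_2(D)S_{|y|}+\sigma_2Q(D)S_{z+|y-z|}\big]H,\qquad
f_2=\big[c_3(D)S_{|y-z|}-\sigma_1Q(D)S_{z+|y|}\big]H .
\]
Indeed, this is \eqref{cramer} term by term, except for $f_1$ when $y>z$ and for $f_2$ when $y<0$. In those cases the two shifts coincide, and we have only moved $2\beta_1\theta_2(D-\mu)$, respectively $-2\beta_2\theta_1(D+\mu)$, from the first coefficient to the second. Writing also $g=\big(c_1(D)+Q(D)S_{2z}\big)H$, we obtain
\[
U(t,x)=\sum_{j=1}^3[c_j(D)H](t,d_j)+\psi(r_0)+\sigma_2\psi(r_1)-\sigma_1\psi(r_2),
\]
where $\psi=[Q(D)H](t,\cdot)$ and
\[
r_0=2z+|x-y|,\qquad r_1=|x|+z+|y-z|,\qquad r_2=|x-z|+z+|y|.
\]
Two of the last three terms always cancel:
\begin{itemize}
\item if $x,y\le0$ or $x,y\ge z$, then $\sigma_1=\sigma_2$, $r_1=r_2$ and $r_0=d_4$;
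\item otherwise, if $x\le y$, then $x<z$ and $y>0$, so $\sigma_1=1$, $r_0=r_2$ and $r_1=d_4$;
\item in the remaining case $x>y$, $x>0$ and $y<z$, so $\sigma_2=-1$, $r_0=r_1$ and $r_2=d_4$.
\end{itemize}
What is left is $\sigma_1\sigma_2\psi(d_4)$ each time. Thus $U(t,x)=\sum_{j=1}^4[c_j(D)H](t,d_j)$, and inserting \eqref{H} gives \eqref{series}.

\medskip
\emph{Step 5: proof of \eqref{closed}.} The rational function in $V_{j,k}$ is homogeneous of degree $0$ in $(D,\mu)$, and $C_{j,2-h}$ is homogeneous of degree $2-h$ in $(\fa,\mu)$. So both sides of \eqref{closed} are unchanged if we divide all lengths by $\sqrt t$, multiply $\mu$ and $\fa$ by $\sqrt t$, and replace $t$ by $1$. Assume $t=1$ and put $\gamma(r)=e^{-r^2/2}$.

The Hermite polynomials $\He_n(r)=\sum_{2\ell\le n}\frac{(-1)^\ell n!}{2^\ell\ell!(n-2\ell)!}\,r^{n-2\ell}$ satisfy $D^n\gamma=\He_n\gamma$. Since $e^{\fa r}\gamma(r)$ is a multiple of $\gamma(r-\fa)$,
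\[
(D-\fa)^n\gamma(r)=e^{-\fa r}D^n\big(e^{\fa r}\gamma(r)\big)=\He_n(r-\fa)\,\gamma(r).
\]
The substitution $\zeta=-(\omega+\tau+u)$ in $\mathcal J_q$ and the binomial theorem give
\[
\mathcal S_{L,n}(\omega,\fa,\tau)=\int_0^\infty(-u)^n(\fa-\omega-u)^Le^{-\tau u}\gamma(\omega+u)\,du.
\]
The sum over $\ell$ in $\mathscr G_{K,m,n}$ therefore produces $\He_{K+m}(\fa-\omega-u)=(-1)^{K+m}\He_{K+m}(\omega+u-\fa)$. By \eqref{inv},
\[
\mathscr G_{K,m,n}(\cdot,\fa,\tau)=(-1)^{m+n}\,n!\,\frac{(D-\fa)^{K+m}}{(D+\tau)^{n+1}}\,\gamma .
\]
It follows that
\begin{equation}\label{E}
\mathscr E^k_{K,m}=(-1)^{k+m}\,\frac{(D-\fa)^{K+m}}{P(D)^{k+1}}\,\gamma .
\end{equation}
This is immediate if $\theta_1=\theta_2$. Otherwise it is the partial fraction decomposition
\[
\frac1{P(w)^{k+1}}=\sum_{n=0}^k\binom{2k-n}k\frac{(-1)^{k+n}}{(\theta_1-\theta_2)^{2k+1-n}}\bigg[\frac1{(w+\theta_2)^{n+1}}-\frac{(-1)^n}{(w+\theta_1)^{n+1}}\bigg],
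\]
whose coefficients come from the binomial series of each factor at the pole of the other. Finally, with $\xi=w-\fa$ we have $w^2-\mu^2=\xi^2-(-2\fa\xi+\mu^2-\fa^2)$, so
\[
c_j(w)(w^2-\mu^2)^k=\sum_{m,s,h}C_{j,2-h}\binom km\binom{k-m}s(-2\fa)^{k-m-s}(\mu^2-\fa^2)^s\,(-1)^{k+m}\xi^{(k+h-s)+m}.
\]
Inserting this in the definition of $V_{j,k}$ and using \eqref{E} gives \eqref{closed}.
\end{proof}

\begin{rmrk}[Comparison with the original statement]
In the notation of \cite[Theorem~1]{DMR2}, $d_j=a_j(x,y)+|x-y|$ and $V_{j,k}=(\mu^2t)^kF_{j,k}(\omega_{j,k},\fa)$, so the two series agree term by term. The condition $\fa\ge\max(0,-2\theta_1,-2\theta_2)$ imposed there is not needed, and each $V_{j,k}$ is itself independent of $\fa$. The formula in the arXiv version of \cite{DMR2} has to be read with four adjustments.
\begin{enumerate}
\item The sums over $m,s,h$ in its coefficient $\mathfrak C_{j,k}$ extend over the factor that follows this coefficient.
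\item The upper limit in $\mathcal J_q$ is $-(\omega+\tau)$, as in the proof and the table of values given there. The minus sign is missing from the first definition.
\item Its $F_{j,k}$ involves division by $\mu$. To include $\mu=0$ we have cancelled $(\mu^2t)^k$, and separated the cases by $\theta_1=\theta_2$ rather than $\beta_1=\beta_2$.
\item The computation there is done at $t=1$, and the scaling factor $t^{1-h/2}$ is missing from the statement. It is necessary. For $\beta_1=\beta_2=0$ we must have $v=1$, whereas omitting the factor gives $[(1+\eta D^{-1})^2\gamma](\omega_{1,0})/\gamma(\omega_{1,0})$ with $\eta=\fa(1-\sqrt t)$, which exceeds $1$ when $\eta>0$.
\end{enumerate}
\end{rmrk}

\subsection{A uniform bound for $v$}

Rejection sampling requires bounds on $v$ and on the remainders of its series that are uniform in $x$ and $y$. The proof above did not need such bounds, but they can be read off \eqref{series}.

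\begin{prpstn}
Let $M_t:=\prod_{i=1}^2\big(1+2|\theta_i|\int_0^\infty e^{-\theta_iu-u^2/(2t)}\,du\big)$. Then for all $j$ and $k$,
\[
\sup_{x,y}\big|(\beta_1\beta_2)^kV_{j,k}\big|\le M_t^{k+1}e^{-2k^2z^2/t}.
\]
\end{prpstn}

\begin{proof}
Up to sign, each of $c_j/P$ and $Q/P$ is a product over $i=1,2$ of factors of the form
\[
\frac{\alpha w\pm\theta_i}{w+\theta_i}=\alpha+\frac{(\pm1-\alpha)\theta_i}{w+\theta_i},\qquad|\alpha|\le1.
\]
We have $g(t,r+u)\le e^{-u^2/(2t)}g(t,r)$ for $r,u\ge0$. By \eqref{inv}, each of the operators $(c_j/P)(D)$ and $(Q/P)(D)$ therefore multiplies $\sup_{r\ge0}|f(t,r)|/g(t,r)$ by at most $M_t$. Since $d_j\ge d_1$, we also have $g(t,d_j+2kz)\le e^{-2k^2z^2/t}g(t,d_1)$, and the bound follows.
\end{proof}

\end{document}
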